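\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\area}{area}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Luttinger surgery, parallel tori and Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Ho and Li that the symplectic
Kodaira dimension is unchanged by Luttinger surgery. An elementary area
estimate takes the place of symplectic field theory.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a Lagrangian torus in a closed symplectic 4-manifold $(X,\omega)$.
Given an essential simple closed curve on $L$ and an integer $k$, a
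construction of Luttinger \cite{Lu, ADK} reglues a neighborhood of $L$ and
yields a new symplectic manifold $(\tilde X,\tilde\omega)$. Our purpose is to
give a simpler proof of the main result of Ho and Li in \cite{HL}:

\begin{theorem}\label{kod}
If $(\tilde X,\tilde\omega)$ is obtained from $(X,\omega)$ by a Luttinger
surgery, then $\kappa(\tilde X,\tilde\omega)=\kappa(X,\omega)$.
\end{theorem}

We recall the definition of $\kappa$ from \cite{L}. An \emph{exceptional
sphere} is an embedded symplectic sphere of self-intersection $-1$, and a
symplectic 4-manifold is \emph{minimal} if it contains none. Blow $X$ down to
any minimal model $(M,\omega_M)$, and let $K_M$ be its canonical class. Then
\[
\kappa(X,\omega)=
\begin{cases}
-\infty & \text{if } K_M^2<0 \text{ or } K_M\cdot[\omega_M]<0,\\
0 & \text{if } K_M^2=0 \text{ and } K_M\cdot[\omega_M]=0,\\
1 & \text{if } K_M^2=0 \text{ and } K_M\cdot[\omega_M]>0,\\
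2 & \text{if } K_M^2>0 \text{ and } K_M\cdot[\omega_M]>0.
\end{cases}
\]

It is not hard to see that the surgery preserves $K^2$ and $K\cdot[\omega]$.
On a non-minimal manifold these numbers do not determine $\kappa$, as one sees
from Iida's answer \cite{I} to a question of Auroux. So the difficulty in
Theorem \ref{kod} is to carry exceptional spheres through the surgery. Ho and
Li do this by quoting a theorem of Welschinger \cite{W}, which moves an
exceptional sphere off $L$. That theorem is proved by stretching the neck
around $L$ and analyzing the limiting punctured curves provided by the
compactness theorem of symplectic field theory \cite{BEHWZ}. We know of no
earlier proof of Theorem \ref{kod} that avoids this step, and the recent
account in \cite[Section 1.2]{DHN} describes the same dependence.

We replace this step by two observations about the tori $L_p$ parallel to $L$,
which are indexed by the points $p$ of a planar domain.
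\begin{enumerate}
\item There is a whole disk of values of $p$ for which $X-L_p$ is
symplectomorphic to the complement of the corresponding torus in $\tilde X$
(Lemma \ref{complement}). Hence it is enough for the spheres to miss any one of
these tori.
\item For suitable almost complex structures, a holomorphic curve of bounded
area meets $L_p$ only for a set of $p$ of small area (Lemma \ref{small}). Hence
it does miss one of them.
\end{enumerate}
Both are proved by calculus. No limits of curves, punctured curves or index
computations enter the argument. From the theory of holomorphic curves we quote
only positivity of intersections and McDuff's basic facts on exceptional spheres
(Theorem \ref{mcduff}). These underlie the notion of a minimal model and make no
reference to Lagrangian submanifolds.

The second observation is inspired by the area bound for amoebas of Passare and
Rullg\aa rd \cite{PR}, and it uses the rescaled complex structures of
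Mikhalkin's tropical limit \cite{Mi}. The comparison of canonical classes is not
new. It follows \cite[Section 2.2]{ADK} and \cite[Lemma 3.3]{HL}, and we include
a short proof.

Section 2 recalls the surgery and establishes the first observation. Section 3
establishes the second and deduces Theorem \ref{kod}. Its last subsection, which
is not needed for the theorem, recovers the disjunction result used in \cite{HL}
by the same method.

\section{Luttinger surgery}

\subsection{Construction}\label{construction}
We use the model of \cite{ADK, HL}. Put $T^2=\R^2/\Z^2$, $D_s=(-s,s)^2$ and
$U_s=T^2\times D_s$, with coordinates $x=(x_1,x_2)$ on $T^2$ and $y=(y_1,y_2)$
on $D_s$. Consider the forms
\[
\omega_0=dx_1\wedge dy_1+dx_2\wedge dy_2,\qquad \eta=dy_1\wedge dy_2 .
\]
Weinstein's theorem identifies a neighborhood $U$ of $L$ with
$(U_r,\omega_0)$ for some $r>0$, so that $L=T^2\times\{0\}$ and the chosen curve
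on $L$ is the $x_1$-circle.

Let $f:(-r,r)\to[0,1]$ be a smooth function that equals $0$ on $(-r,-r/3]$ and
$1$ on $[r/3,r)$. On $A=U_r-\overline{U_{r/2}}$ define
\[
h_k(x,y)=
\begin{cases}
(x_1+kf(y_1),x_2,y_1,y_2) & \text{if } y_2\ge r/2,\\
(x_1,x_2,y_1,y_2) & \text{otherwise.}
\end{cases}
\]
This diffeomorphism of $A$ preserves both $\omega_0$ and $\eta$. Set
$X_L=X-\overline{U_{r/2}}$, and let $\tilde U$ be a second copy of
$(U_r,\omega_0)$. The result of the surgery is
\[
\tilde X=X_L\cup_{h_k}\tilde U,
\]
where $z\in A\subset X_L$ is identified with $h_k(z)\in\tilde U$. The form
$\tilde\omega$ is $\omega$ on $X_L$ and $\omega_0$ on $\tilde U$.

\subsection{Parallel tori}
For $p\in D_r$, let $L_p\subset U$ and $\tilde L_p\subset\tilde U$ be the two
copies of $T^2\times\{p\}$.

\begin{lemma}\label{complement}
If $r/3<p_1<r/2$ and $|p_2|<r/2$, then $(X-L_p,\omega)$ is symplectomorphic to
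$(\tilde X-\tilde L_p,\tilde\omega)$.
\end{lemma}

\begin{proof}
It suffices to extend $h_k$ to a symplectomorphism $h$ of
$T^2\times(D_r-\{p\})$. The identity of $X_L$ and the map
$h:U-L_p\to\tilde U-\tilde L_p$ then fit together to give the required
symplectomorphism.

Cut $D_r$ along the ray $R=[p_1,r)\times\{p_2\}$. The sets
\[
\{y_2\ge r/2\}\cup\{y_1\ge p_1,\ y_2>p_2\},\qquad
\{y_2\le -r/2\}\cup\{y_1\ge p_1,\ y_2<p_2\}
\]
are disjoint and closed in $D_r-R$. So there is a smooth function $\rho$ on
$D_r-R$ equal to $1$ on the first and $0$ on the second. For $y\in D_r-R$ put
\[
G(y)=k\,\rho(y)\int_{-r/3}^{y_1}f(s)\,ds,\qquad h(x,y)=(x+\nabla G(y),\,y).
\]
The map $h$ translates each torus $T^2\times\{y\}$, and it preserves $\omega_0$
because the Hessian of $G$ is symmetric. Where $y_1>p_1$, the gradient
$\nabla G$ is $(k,0)$ above $R$ and $(0,0)$ below $R$. Both vectors lie in
$\Z^2$, so $h$ is the identity there and extends smoothly over $R-\{p\}$.

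Finally, $A$ is covered by four open strips. On $y_2>r/2$ we have
$\nabla G=(kf(y_1),0)$. On $y_2<-r/2$ and on $y_1<-r/2$ we have $G=0$. On
$y_1>r/2$ we have just seen that $h$ is the identity. In each case $h=h_k$.
\end{proof}

\section{Preservation of Kodaira dimension}

We compare first the exceptional spheres of $X$ and $\tilde X$, and then their
canonical classes.

\subsection{Minimality}
The following facts are due to McDuff \cite{Mc}. For (1) see
\cite[Lemma 3.1]{Mc}, restated in \cite{P}. For (2) see also
\cite[Theorem C]{We}.

\begin{theorem}\label{mcduff}
Let $(X,\omega)$ be a closed symplectic 4-manifold, and let $\mathcal J$ be the
space of $\omega$-tame almost complex structures with the $C^\infty$ topology.
\begin{enumerate}
\item The class of an exceptional sphere is represented by an embedded
$J$-holomorphic sphere for all $J$ in an open dense subset of $\mathcal J$.
\item Blowing down a maximal collection of disjoint exceptional spheres gives a
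minimal manifold.
\end{enumerate}
\end{theorem}

Recall also that a compatible almost complex structure given near a closed
subset extends from that subset to the whole manifold, since the compatible
complex structures on a symplectic vector space form a contractible space.

The next lemma is the main step. It applies equally to $X$ and to $\tilde X$.

\begin{lemma}\label{small}
Let $(X,\omega)$ be a closed symplectic 4-manifold containing $(U_r,\omega_0)$,
let $B\subset D_r$ be a closed disk, and let $a>0$. There is a nonempty open set
$\mathcal O\subset\mathcal J$ with the following property. If $J\in\mathcal O$
and $C$ is a closed embedded $J$-holomorphic curve, possibly disconnected, with
$\int_C\omega\le a$, then $C\cap L_p=\emptyset$ for some $p\in B$.
\end{lemma}

\begin{proof}
Fix $t>a/\area(B)$. Let $\mathcal O$ consist of those $J\in\mathcal J$ for which
\begin{equation}\label{ineq}
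t\,|\eta(v,Jv)|<\omega(v,Jv)
\end{equation}
for all nonzero tangent vectors $v$ of $X$ at points of $T^2\times B$. Since
$T^2\times B$ is compact, $\mathcal O$ is open. To see that it is nonempty, write
$v=(\xi,\zeta)\in\R^2\times\R^2$ in the coordinates $(x,y)$, and set
$J_t(\xi,\zeta)=(-t\zeta,\ t^{-1}\xi)$. This structure is compatible with
$\omega_0$, and for $v\neq0$
\[
t\,|\eta(v,J_tv)|=|\det(\zeta,\xi)|\le|\xi|\,|\zeta|
<t^{-1}|\xi|^2+t\,|\zeta|^2=\omega(v,J_tv).
\]
So any compatible extension of $J_t$ from $T^2\times B$ to $X$ lies in
$\mathcal O$.

Now let $J$ and $C$ be as in the statement. Put $C'=C\cap(T^2\times B)$ and
$\pi(x,y)=y$. The form $\eta$ is the pullback under $\pi$ of the area form of
the plane. The area formula, \eqref{ineq}, and the positivity of $\omega$ on $C$
therefore give
\[
\area\pi(C')\le\int_{C'}|\eta|\le\frac1t\int_{C'}\omega\le\frac at<\area(B).
\]
Take any $p\in B-\pi(C')$.
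\end{proof}

\begin{prop}\label{spheres}
$X$ contains $n$ disjoint exceptional spheres of areas $a_1,\dots,a_n$ if and
only if $\tilde X$ does. In particular, $X$ is minimal if and only if $\tilde X$
is.
\end{prop}

\begin{proof}
Let $E_1,\dots,E_n\subset X$ be such spheres, with $n\ge1$. Apply Lemma
\ref{small} with $a=\sum a_i$ and with $B$ a closed disk in
$(r/3,r/2)\times(-r/2,r/2)$. By Theorem \ref{mcduff}(1), there is a
$J\in\mathcal O$ for which every class $[E_i]$ contains an embedded
$J$-holomorphic sphere $C_i$. Each $C_i$ is an exceptional sphere of area $a_i$.
For $i\ne j$ we have $C_i\cdot C_j=0$, so $C_i$ and $C_j$ are distinct, and they
are disjoint by positivity of intersections \cite[Theorem 2.6.3]{MS}.

By Lemma \ref{small}, the union of the $C_i$ lies in $X-L_p$ for some $p\in B$.
Lemma \ref{complement} carries it symplectically into $\tilde X$. The same
argument applies with $X$ and $\tilde X$ interchanged.
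\end{proof}

\subsection{Kodaira dimension}

\begin{lemma}\label{canonical}
$K_X^2=K_{\tilde X}^2$ and $K_X\cdot[\omega]=K_{\tilde X}\cdot[\tilde\omega]$.
\end{lemma}

\begin{proof}
Choose compatible almost complex structures $J$ on $X$ and $\tilde J$ on
$\tilde X$ that agree on the common closed subset $X-U_{2r/3}$. As in
\cite{ADK}, we trivialize the canonical bundle over $U$ by the $(2,0)$-part of
$\eta$. This form has no zeros: the kernel of $\eta$ is the Lagrangian plane
spanned by $\partial_{x_1},\partial_{x_2}$, and $J$ maps it to a complementary
plane, so
\[
\eta^{2,0}(\partial_{x_1},\partial_{x_2})
=-\tfrac14\,\eta(J\partial_{x_1},J\partial_{x_2})\ne0 .
\]
The same holds for $\tilde J$ on $\tilde U$.

Take a section $\sigma$ of the canonical bundle of $X$ that is transverse to
zero and equals $\eta^{2,0}$ on $\overline{U_{3r/4}}$. Since $h_k^*\eta=\eta$,
we obtain a section $\tilde\sigma$ of the canonical bundle of $\tilde X$ by
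using $\sigma$ on $X-\overline{U_{2r/3}}$, and the $(2,0)$-part of $\eta$ with
respect to $\tilde J$ on the copy of $U_{3r/4}$ in $\tilde U$. The two sections
vanish on the same closed oriented surface $S\subset X_L$, which is thus
Poincar\'e dual to the canonical class in both manifolds. In either one, $K^2$
is the Euler number of the normal bundle of $S$, and the product of $K$ with the
symplectic class is $\int_S\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kod}]
Let $n\le b_2(X)$ be the largest number of disjoint exceptional spheres in $X$.
By Proposition \ref{spheres}, it is also the largest such number for $\tilde X$,
and we can choose $n$ disjoint exceptional spheres in each manifold with the
same areas $a_1,\dots,a_n$. By Theorem \ref{mcduff}(2), blowing them down gives
minimal models $M$ and $\tilde M$.

Let $e_i$ be the Poincar\'e duals of the spheres in $X$. They have square $-1$
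and are orthogonal to each other and to $H^2(M;\R)\subset H^2(X;\R)$. The
blow-up formulas $K_X=K_M+\sum e_i$ and $[\omega]=[\omega_M]-\sum a_ie_i$ give
\[
K_M^2=K_X^2+n,\qquad K_M\cdot[\omega_M]=K_X\cdot[\omega]-\sum_{i=1}^n a_i ,
\]
and likewise for $\tilde M$. By Lemma \ref{canonical}, the two numbers that
define $\kappa$ are the same for $M$ and $\tilde M$.
\end{proof}

\begin{remark}
Condition \eqref{ineq} says that both forms $\omega\pm t\eta$ tame $J$ on
$T^2\times B$. It is a familiar fact that $\omega$ stays symplectic when a
2-form pulled back from $D_r$ is added to it. The homological counterpart of
Lemma \ref{small} is Welschinger's result \cite{W} that a class represented by a
holomorphic cycle for every tame $J$ has zero intersection number with $L$.
Integrating $|\eta|$ rather than $\eta$ is what controls the geometric
intersections.
\end{remark}

\subsection{Disjunction from $L$}
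The area estimate also yields the statement that Ho and Li take from \cite{W},
for several spheres at once (compare \cite[Proposition 5.14]{CD}). The one extra
step is to slide $L_p$ back to $L$ while keeping $J$ tame, a device known as
Fukaya's trick \cite{F}.

\begin{prop}\label{disjoint}
Given disjoint exceptional spheres $E_1,\dots,E_n$ in $X$, there are disjoint
exceptional spheres in the same classes that do not meet $L$.
\end{prop}

\begin{proof}
Let $\beta:D_r\to[0,1]$ be smooth, compactly supported and equal to $1$ near
$0$. Choose a closed disk $B$ centered at $0$ so small that $\beta=1$ on $B$ and
$|p|\max|\nabla\beta|\le\frac12$ for all $p\in B$. For such $p$, the map
$y\mapsto\beta(y)p$ is a contraction of $\R^2$. Hence
\[
\Psi_p(x,y)=(x,\ y-\beta(y)p)
\]
extends by the identity to a diffeomorphism of $X$. It is isotopic to the
identity and maps $L_p$ onto $L$. On $U$ we have
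$\Psi_p^*\omega=\omega-(p_1dx_1+p_2dx_2)\wedge d\beta$, so for every $t>0$
\begin{align*}
(\Psi_p^*\omega)(v,J_tv)
&=\omega(v,J_tv)-t^{-1}(p\cdot\xi)(\nabla\beta\cdot\xi)
  -t\,(p\cdot\zeta)(\nabla\beta\cdot\zeta)\\
&\ge\tfrac12\,\omega(v,J_tv).
\end{align*}

Take $t$ and $\mathcal O$ as in the proof of Lemma \ref{small}, with
$a=\sum\int_{E_i}\omega$. The set of $J\in\mathcal O$ that are tamed by
$\Psi_p^*\omega$ for all $p\in B$ is open, since $X$ and $B$ are compact. It is
nonempty, since it contains any compatible extension of $J_t$ from
$T^2\times\operatorname{supp}\beta$. As in Proposition \ref{spheres}, some $J$
in this set admits disjoint embedded holomorphic spheres $C_i$ in the classes
$[E_i]$, and they all miss one torus $L_p$ with $p\in B$. The spheres
$\Psi_p(C_i)$ are then $\omega$-symplectic and miss $L$.
\end{proof}

\end{document}
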